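\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\len}{len}
\newcommand{\RR}{\mathbb R}

\title[Two-Wedge Calibrations for Moser's Worm Problem]
{Two-Wedge Calibrations for Moser's Worm Problem:
A Computer-Free Proof of Deng's Triangular Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moser's worm problem concerns small planar sets into which every arc of length
one can be moved. Deng proved that every escape path for the isosceles triangle
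\[
 T=\conv\{(-c,0),(c,0),(0,s)\},\qquad
 s=\frac{766}{\sqrt{625565}},\qquad c=\frac{197}{\sqrt{625565}},
\]
has length at least $D=82074390584/84861020075=0.9671624\ldots$, so that
$D^{-1}T$ is a universal cover of area $0.2578835\ldots$. That proof checks
thousands of temporal orders on thousands of parameter cells by computer. We
give a short self-contained proof of the bound
\[
 E(T)\ge0.967163>D.
\]
It has two main cases. One is settled by six partial sums of explicit vectors,
and the other by three elementary estimates in a single angle. All the
arithmetic can be done by hand.
\end{abstract}

\maketitle

\noindent\textbf{2020 Mathematics Subject Classification.} 52A40, 52C15.

\noindent\textbf{Keywords.} Moser's worm problem, escape path, triangular
cover, support function, $\Lambda$-property.

\tableofcontents

\section{Introduction}

In 1966 Leo Moser asked how small a planar set can be if it contains a
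congruent copy of every rectifiable arc of length one. Such a set is called a
\emph{universal cover}. Let $M$ be the infimum of the areas of universal
covers, and let $M_{\rm conv}\ge M$ be the infimum over the convex ones.
Neither number is known.

Upper bounds come from explicit covers. Norwood, Poole, and Laidacker found a
convex cover of area about $0.27524$ \cite{NPL}. Panraksa and Wichiramala
proved Wetzel's conjecture that the $30^\circ$ unit sector, of area
$\pi/12=0.26179\ldots$, is a cover \cite{PWsector}. In 2026, computer-assisted
proofs gave a right triangle of area about $0.260956$ \cite{WPtriangle}, Deng's
isosceles triangle of area $0.257883\ldots$ \cite{Deng}, and Keller's
quadrilateral of area $0.24633\ldots$ \cite{Keller}. In the other direction,
Keller raised the bound $M_{\rm conv}\ge0.232239$ of Khandhawit, Pagonakis,
and Sriswasdi \cite{KPS} to $0.239$.

For a cover of prescribed shape, the question becomes Bellman's
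lost-in-a-forest problem: find the infimum $E(K)$ of the lengths of arcs that
cannot be moved into the interior of a convex body $K$. The answer is known
for isosceles triangles with base angle between $45^\circ$ and $60^\circ$
\cite{CM,Movshovich}, and Temerev and Doria found it for base angle $36^\circ$
\cite{TD}. Their method, called balanced support calibration, adds the support
inequalities of several placements of the triangle and compares the total with
the length of the path by Abel summation.

This paper concerns the triangle
\[
 T=\conv\{(-c,0),(c,0),(0,s)\},\qquad
 s=\frac{766}{\sqrt{625565}},\qquad c=\frac{197}{\sqrt{625565}},
\]
whose equal sides have length one and whose base angle is about $75.58^\circ$.
The main theorem of \cite{Deng} is
\begin{equation}\label{eq:D}
 E(T)\ge D:=\frac{82074390584}{84861020075}=0.96716243\ldots.
\end{equation}
Its proof puts a length-minimizing path between two parallel support lines,
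bounds their distance by a surgery lemma of \cite{TD}, and excludes five orders
of contact points. Three branches remain. They involve $25$ orders, $512$
orders on each of $1540$ intervals, and $4096$ orders on each of $1504$
rectangles, and they are checked by computer. We know of no other proof of
\eqref{eq:D}.

We prove \eqref{eq:D}, with the marginally larger constant $D_0:=0.967163$, by
hand. In place of the parallel lines we use two supporting wedges whose angle
is the apex angle of $T$. Each wedge has one side along a \emph{gap}, that is,
an edge of the convex hull that the path does not traverse. If the two gaps
coincide, four placements of $T$ suffice. If they differ, the two placements
given by the wedges suffice, provided that the weight of each gap is divided
correctly between its two ends.

Most of the tools come from earlier work. The two wedges, and the distinction
according to whether they share a line, are from Panraksa and Wichiramala's
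proof for the sector \cite{PWsector}. The existence of the wedges is a form of
the $\Lambda$-property \cite{CM,AWW,Wichiramala}. In \cite{PWtrim}, which is
the closest work in method, the same authors combine these wedges with Abel
summation and divided weights to treat a trimmed sector, using interval
arithmetic for one family of configurations. The support inequality, the
ledger, and the standard polygonal paths are used as in \cite{TD,Deng}. The
four placements of Section~\ref{sec:common} are Deng's, with simpler weights.
For parallel gaps, the calibration of Section~\ref{sec:distinct} is, up to
rounding, the fixed ledger recorded in the Lean appendix of \cite{Deng}.

Our contribution is to apply the two wedges to $T$ and to give one explicit
division of the weights, affine in the sine of the angle between the axes of
the wedges, that works for every pair of distinct gaps
(Lemma~\ref{lem:split}). This removes the surgery, the five-order exclusion,
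and all the interval certificates. Everything we use is proved below.

Section~\ref{sec:bellman} recalls the support inequality and the ledger.
Section~\ref{sec:geometry} passes to polygonal paths and constructs the wedges.
Sections~\ref{sec:common} and~\ref{sec:distinct} treat the two cases, and
Section~\ref{sec:main} deduces the escape and covering theorems.

\section{Escape paths and support calibrations}\label{sec:bellman}

\subsection{Definitions and constants}

\begin{definition}
A rectifiable arc is an \emph{escape path} for $T$ if no rotation and
translation moves it into the interior of $T$. The infimum of the lengths of
escape paths is $E(T)$.
\end{definition}

Write $u_\phi=(\cos\phi,\sin\phi)$. The support function of a path $\Gamma$ is
$h(v)=\max_{x\in\Gamma}x\cdot v$ for $v\in\RR^2$. It depends only on
$\conv\Gamma$. A point of $\Gamma$ attaining the maximum is a \emph{contact}
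of $v$.

Let $\beta$ be the base angle of $T$ and $2\eta=\pi-2\beta$ its apex angle.
Then $s=\sin\beta=\cos\eta$ and $c=\cos\beta=\sin\eta$. Put
\[
 \rho:=2sc=\sin2\eta=\frac{301804}{625565},\qquad
 \chi:=2c^2=\frac{77618}{625565},
\]
so that $\rho^2+\chi^2=4c^2$. All numerical comparisons below follow from
\[
 s=0.96848421\ldots,\quad c=0.24907492\ldots,\quad
 \rho=0.48245026\ldots,\quad \chi=0.12407663\ldots.
\]
In particular $c<1/4$, and so $\eta<\pi/10$.

\subsection{The support inequality}

The weighted outward normals of a rotated copy of $T$ form a \emph{balanced
triple}
\begin{equation}\label{eq:balance}
 u_{\phi-\pi/2-\eta}+2c\,u_\phi+u_{\phi+\pi/2+\eta}=0.
\end{equation}

\begin{lemma}[Support inequality]\label{lem:support}
Every escape path satisfies
\begin{equation}\label{eq:support}
 h(u_{\phi-\pi/2-\eta})+2c\,h(u_\phi)+h(u_{\phi+\pi/2+\eta})\ge\rho
 \qquad\text{for all }\phi\in\RR.
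\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:balance} the left side is invariant under translation. Put the
origin where the support lines with normals $u_{\phi\pm(\pi/2+\eta)}$ meet.
Then the first and third terms vanish, and the path lies in the wedge of angle
$2\eta$ with apex $0$ and axis $u_\phi$. The part of this wedge where
$x\cdot u_\phi\le s$ is a rotated and translated copy of $T$. If
$h(u_\phi)<s$, a small translation in the direction $u_\phi$ moves the path
into the interior of that copy. Hence $2c\,h(u_\phi)\ge2sc=\rho$.
\end{proof}

Call a path \emph{admissible} if it satisfies \eqref{eq:support}. This
property is preserved by all isometries, including reflections.

\subsection{The ledger}

\begin{lemma}[Ledger bound]\label{lem:ledger}
Let $P_0P_1\cdots P_N$ be a polygonal path of length $L$, and let
$v_1,\dots,v_m$ be vectors with sum zero. Assign each $v_\ell$ to a vertex
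that is a contact of $v_\ell$. For $1\le k\le N$, let $R_k$ be the sum of the
vectors assigned to $P_k,\dots,P_N$. Then
\[
 \sum_{\ell=1}^m h(v_\ell)\le L\max_k\|R_k\|.
\]
\end{lemma}

\begin{proof}
Summation by parts gives
$\sum_\ell h(v_\ell)=\sum_{k=1}^N R_k\cdot(P_k-P_{k-1})$.
\end{proof}

We call the $R_k$ the \emph{ledger states}. Note that $-R_k$ is the sum of the
vectors assigned to $P_0,\dots,P_{k-1}$.

\section{Polygonal reduction and the two wedges}\label{sec:geometry}

\subsection{Standard paths}

\begin{definition}
A polygonal path $P_0\cdots P_N$, $N\ge2$, is \emph{standard} if
\begin{enumerate}
\item[(i)] the $P_k$ are the distinct vertices of a convex polygon $H$, all of
whose interior angles exceed $2\eta$;
\item[(ii)] for $1\le k\le N$, the set $\{P_k,\dots,P_N\}$ is a run of
consecutive vertices of $H$, and $P_k$ is an end of this run.
\end{enumerate}
\end{definition}

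\begin{proposition}[Reduction to standard paths]\label{prop:standard}
If every standard admissible path has length at least $D_0=0.967163$, then
$E(T)\ge D_0$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be an escape path and let $0<\varepsilon<\rho/3$. Inscribe a
polygonal path that passes within $\varepsilon$ of every point of $\Gamma$.
It is no longer than $\Gamma$, and it satisfies \eqref{eq:support} with
$\rho-3\varepsilon$ in place of $\rho$. Dilation by
$\rho/(\rho-3\varepsilon)$ makes it admissible. Since $\varepsilon$ is
arbitrary, it is enough to show that every admissible polygonal path has
length at least $D_0$.

Let $H$ be the convex hull of such a path. Suppose that $H$ has empty interior
or has an angle at most $2\eta$. Then the path lies in a wedge of angle $2\eta$
whose apex is on the path. Take the apex as origin and let $u_\phi$ be the
axis. Now \eqref{eq:support} reads $h(u_\phi)\ge s$, so the length is at least
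$s>D_0$.

Otherwise, list the vertices of $H$ in an order $P_0,\dots,P_N$ that minimizes
the length of $P_0\cdots P_N$. This path is admissible, satisfies (i), and is
no longer than the given one. No two of its links cross. Indeed, if
$P_kP_{k+1}$ crossed a later link $P_\ell P_{\ell+1}$, then reversing the block
$P_{k+1},\dots,P_\ell$ would replace the diagonals of a convex quadrilateral by
two opposite sides, which shortens the path.

We prove (ii) by induction. Suppose that $\{P_k,\dots,P_N\}$ is a run, as it is
for $k=1$. If $P_k$ were not an end of it, the chord $P_{k-1}P_k$ would
separate the two ends. Both are visited after $P_k$, so a later link would
cross this chord. Hence $P_k$ is an end, and removing it leaves a run.
\end{proof}

\subsection{Nested normal arcs}

From now on, $P_0\cdots P_N$ is a standard admissible path of length $L$ with
hull $H$. Let $C_k$ be the closed arc of unit vectors that have $P_k$ as a
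contact. These arcs tile the unit circle. The length $|C_k|$ is the exterior
angle at $P_k$, which is less than $\pi-2\eta$. By (ii), the sets
\[
 J_k:=C_k\cup\dots\cup C_N\qquad(1\le k\le N)
\]
are nested closed arcs, with $|J_1|>\pi+2\eta$ and $|J_N|<\pi-2\eta$. Moreover,
\begin{equation}\label{eq:ends}
 \begin{gathered}
 \text{the endpoints of $J_k$ are the outward unit normals}\\
 \text{of the two edges $P_aP_b$ of $H$ with $a<k\le b$.}
 \end{gathered}
\end{equation}
For $1\le k<N$, exactly one of these two edges has $b=k$. Thus $H$ has exactly
one edge $P_aP_b$ with $a<k<b$, which we call the \emph{gap over $k$}. Its
normal is a common endpoint of $J_k$ and $J_{k+1}$, and $J_k$ is obtained by
attaching $C_k$ to the other end of $J_{k+1}$.

Let $i$ be the largest index with $|J_i|\ge\pi+2\eta$, and let $j$ be the
largest index with $|J_j|\ge\pi-2\eta$. Then $1\le i\le j<N$. Let
\[
 G=P_aP_b\quad(a<i<b),\qquad G'=P_{a'}P_{b'}\quad(a'<j<b')
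\]
be the gaps over $i$ and $j$, with outward unit normals $g$ and $g'$.

\begin{lemma}[Two wedges]\label{lem:wedges}
There are closed arcs $I'\subset I$, with $|I|=\pi+2\eta$ and
$|I'|=\pi-2\eta$, such that
\[
 J_{i+1}\subset I\subset J_i,\qquad J_{j+1}\subset I'\subset J_j.
\]
The endpoints of $I$ are $g$ and a vector $z\in C_i$. The endpoints of $I'$ are
$g'$ and a vector $z'\in C_j$.
\end{lemma}

\begin{proof}
Extend $J_{i+1}$ into $C_i$ until its length is $\pi+2\eta$, and extend
$J_{j+1}$ into $C_j$ until its length is $\pi-2\eta$. If $i=j$, then
$I'\subset I$ by construction. If $i<j$, then
$I'\subset J_j\subset J_{i+1}\subset I$.
\end{proof}

The support lines with normals $g,z$ bound a wedge of angle $2\eta$, whose
sides the path touches alternately at $P_a,P_i,P_b$. The normals $g',z'$ give
the second wedge, with contacts $P_{a'},P_j,P_{b'}$.

\section{Four-source calibration for a common gap}\label{sec:common}

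Define
\begin{align*}
 v_1&=57u_0,& v_2&=5u_\eta,& v_3&=114c\,u_{\pi/2+\eta},\\
 v_4&=10c\,u_{\pi/2+2\eta},& v_5&=5u_{\pi-3\eta},& v_6&=57u_{\pi-2\eta},
\end{align*}
and let $v_{13-m}$ be the reflection of $v_m$ in the $x$-axis. Since
$5\eta<\pi/2$, the arguments of $v_1,\dots,v_{12}$ increase strictly from $0$
to $2\pi$. The triples $(v_1,v_3,v_7)$ and $(v_2,v_4,v_8)$ are balanced triples
multiplied by $57$ and $5$ respectively, and the other six vectors are their
reflections. Hence
\begin{equation}\label{eq:mass}
 \sum_{m=1}^{12}v_m=0,\qquad \sum_{m=1}^{12}h(v_m)\ge124\rho.
\end{equation}

\begin{lemma}[Partial sums]\label{lem:partial}
Each sum $S_m=v_1+\dots+v_m$ has norm less than $61.85496$.
\end{lemma}

\begin{proof}
Since $-S_{12-m}$ is the reflection of $S_m$, it is enough to take $m\le6$.
Put $t=10\sin3\eta=10c(3-2\chi)<6.8542$. By \eqref{eq:balance},
\begin{align*}
 S_1&=57u_0,& S_2&=57u_0+5u_\eta,& S_3&=57u_{2\eta}+5u_\eta,\\
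 S_4&=57u_{2\eta}+5u_{3\eta},& S_5&=57u_{2\eta}+(0,t),& S_6&=(0,114\rho+t).
\end{align*}
Each of $S_2,S_3,S_4$ has squared norm $3274+570s<3826.03606<61.85496^2$.
Since $114\rho<55$, we also have $\|S_5\|^2=57^2+114\rho t+t^2<61^2$ and
$\|S_6\|<61.8542$.
\end{proof}

\begin{proposition}[Common gap]\label{prop:common}
If $G=G'$, then $L>D_0$.
\end{proposition}

\begin{proof}
Here $a<i\le j<b$. After a rotation, and a reflection if necessary, we have
$g=g'=u_0$ and, in terms of arguments, $I=[0,\pi+2\eta]$ and
$I'=[0,\pi-2\eta]$. Then $v_6=57z'$ and $v_7=57z$. Assign
\[
 v_1\mapsto P_b,\qquad v_6\mapsto P_j,\qquad
 v_7\mapsto P_i,\qquad v_{12}\mapsto P_a,
\]
and assign every other $v_m$ to any of its contact vertices.

Let $a<k\le b$. By \eqref{eq:ends}, $u_0$ is an endpoint of $J_k$. As $J_k$
contains $I$ or is contained in it, $J_k=[0,\alpha]$ for some
$\alpha\in(0,2\pi)$. The state $R_k$ includes $v_1$ and every $v_m$ with
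argument in $(0,\alpha)$. It omits $v_{12}$ and every $v_m$ with argument in
$(\alpha,2\pi)$. So $R_k$ is one of the sums $S_m$.

Let $k>b$. The vectors in $R_k$ have directions in $J_{j+1}\subset I'$, and
$v_1,v_6,v_{12}$ are not among them. So $R_k$ is a sum of some of
$v_2,\dots,v_5$. Similarly, let $k\le a$. The vectors assigned before $P_k$
have directions outside the interior of $J_i\supset I$, and $v_1,v_7,v_{12}$
are not among them. So $-R_k$ is a sum of some of $v_8,\dots,v_{11}$. In both
cases $\|R_k\|\le10+124c<41$.

Lemmas~\ref{lem:ledger} and~\ref{lem:partial}, together with \eqref{eq:mass},
give
\[
 L\ge\frac{124\rho}{61.85496}>\frac{59.82383}{61.85496}>0.967163.\qedhere
\]
\end{proof}

\section{Two-source calibration for distinct gaps}\label{sec:distinct}

\subsection{An explicit division of the weights}

The next lemma is only about vectors. In its application, $e$ and $e'$ lie
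along the axes of the two wedges, and $p$ and $p'$ are the weights placed at
$P_a$ and $P_{b'}$.

\begin{lemma}[Affine split]\label{lem:split}
Let $e,e'$ be unit vectors making an angle of at most $2\eta$. Let $n$ be
obtained from $e$, and $n'$ from $e'$, by rotations through $\pm\beta$, with
independent signs. Put $w=2c(e+e')$. There are $p,p'\in(0,1)$ such that, with
$r=1-p$ and $r'=1-p'$, the following vectors have norm less than $0.99766$:
\begin{enumerate}
\item[(a)] $pn$, $\ 2ce'$, $\ pn+2ce'$, and $\ p'n'$, $\ 2ce$, $\ p'n'+2ce$;
\item[(b)] $w$, $\ w-rn$, $\ w-r'n'$;
\item[(c)] $w-rn-r'n'$, provided that the two rotations have the same sign.
\end{enumerate}
\end{lemma}

\begin{proof}
We bound each squared norm by $0.99532$, which is less than $0.99766^2$. Put
\[
 y=0.87324,\qquad p_0=y-\chi,\qquad r_0=1-p_0,\qquad \lambda=\frac{\rho p_0}{y}.
\]
Then $0.749<p_0<0.75$, $\lambda>0$, $0<\rho-\lambda=\rho\chi/y<0.07$, and
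$\rho^2<0.23276$.

Let $\theta$ be the angle from $e'$ to $e$, counted positive in the sense of
the rotation taking $e$ to $n$. Let $\theta'$ be the angle from $e$ to $e'$,
counted positive in the sense of the rotation taking $e'$ to $n'$. Define
\begin{equation}\label{eq:split}
 p=p_0+\lambda\sin\theta,\qquad p'=p_0+\lambda\sin\theta'.
\end{equation}
Write $\sigma=\sin\theta$. Since $|\sigma|\le\rho<1/2$, we have $0.5<p<0.99$,
and likewise for $p'$. Also
\begin{equation}\label{eq:inner}
 2c\,e\cdot n=\chi,\qquad
 2c\,e'\cdot n=2c\cos(\beta+\theta)=\chi\cos\theta-\rho\sigma.
\end{equation}
The definitions are symmetric in the primed and unprimed letters, so in (a)
and (b) we treat one vector from each symmetric pair.

(a) The bounds for $pn$ and $2ce'$ are clear. By \eqref{eq:inner},
$\cos\theta\le1$, and $4c^2=\rho^2+\chi^2$,
\begin{align*}
 \|pn+2ce'\|^2
 &\le\rho^2+(p+\chi)^2-2p\rho\sigma\\
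 &=\rho^2+y^2+2(\lambda y-\rho p_0)\sigma-\lambda(2\rho-\lambda)\sigma^2.
\end{align*}
The linear term vanishes by the choice of $\lambda$, and the quadratic term is
nonpositive. The squared norm is therefore at most
$\rho^2+y^2<0.23276+0.76255=0.99531$.

(b) We have $\|w\|^2=4\chi(1+\cos\theta)\le8\chi<0.9927$. By \eqref{eq:inner},
\[
 \|w-rn\|^2=2\chi(2-r)(1+\cos\theta)+r^2+2r\rho\sigma
 \le8\chi+r(r+2\rho\sigma-4\chi).
\]
Since $r=r_0-\lambda\sigma$,
\[
 2r+2\rho\sigma-4\chi=2r_0+2(\rho-\lambda)\sigma-4\chi
 <0.502+0.07-0.496<0.1.
\]
Hence $\|w-rn\|^2<8\chi+r(0.1-r)\le8\chi+0.0025<0.9952$.

(c) Now $\theta'=-\theta$. After an orthogonal change of coordinates,
\[
 e=u_{\eta+\theta/2},\quad e'=u_{\eta-\theta/2},\quad
 n=u_{\pi/2+\theta/2},\quad n'=u_{\pi/2-\theta/2}.
\]
Using $r=r_0-\lambda\sigma$ and $r'=r_0+\lambda\sigma$, we find
\[
 w=2\cos\tfrac\theta2\,(\rho,\chi),\qquad
 rn+r'n'=2\cos\tfrac\theta2\,\bigl(\lambda(1-\cos\theta),\,r_0\bigr).
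\]
Here $0\le\lambda(1-\cos\theta)\le\rho$ and $r_0-\chi=1-y$. Therefore
\[
 \|w-rn-r'n'\|^2\le4\bigl(\rho^2+(1-y)^2\bigr)
 <4(0.23276+0.01607)=0.99532.\qedhere
\]
\end{proof}

\subsection{The ledger states}

\begin{proposition}[Distinct gaps]\label{prop:distinct}
If $G\ne G'$, then $L>D_0$.
\end{proposition}

\begin{proof}
If $b>j$, then $G$ would be the gap over $j$. If $a'<i$, then $G'$ would be the
gap over $i$. Hence
\begin{equation}\label{eq:order}
 a<i<b\le j,\qquad i\le a'<j<b'.
\end{equation}

Let $e$ and $e'$ be the midpoints of the arcs $I$ and $I'$. These arcs are
nested and have half-lengths $\pi/2+\eta$ and $\pi/2-\eta$, so the angle
between $e$ and $e'$ is at most $2\eta$. Since $3\eta<\pi/2$, it follows that
$e\in I'\subset J_j$ and $-e'\notin I\supset J_{i+1}$. Thus $e$ has a contact
$P_f$ with $f\ge j$, and $-e'$ has a contact $P_{f'}$ with $f'\le i$.

The triples $(g,2ce,z)$ and $(g',-2ce',z')$ are balanced triples. The vectors
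$n:=-g$ and $n':=g'$ make the angle $\beta$ with $e$ and $e'$ respectively.
Take $p,r,p',r',w$ from Lemma~\ref{lem:split}, and make the assignment
\[
 \begin{array}{c|cccc|cccc}
 \text{vector}&pg&z&rg&2ce&-2ce'&r'g'&z'&p'g'\\ \hline
 \text{contact}&P_a&P_i&P_b&P_f&P_{f'}&P_{a'}&P_j&P_{b'}
 \end{array}
\]
These eight vectors have sum zero. By \eqref{eq:support}, their support values
add up to at least $2\rho$. We read off the states from \eqref{eq:order}.

If $k\le i$, only $pg$ and $-2ce'$ can be assigned before $P_k$, so $R_k$ is a
sum of some of $pn$ and $2ce'$. If $k>j$, then $R_k$ is a sum of some of $p'n'$
and $2ce$. Part (a) of Lemma~\ref{lem:split} covers these states.

Let $i<k\le j$. Since $g'+z'=2ce'$,
\[
 R_k=w-\mathbf 1_{\{k\le b\}}\,rn-\mathbf 1_{\{k>a'\}}\,r'n'.
\]
Part (b) covers this state unless $a'<k\le b$. In that event \eqref{eq:ends}
shows that $g$ and $g'$ are the two endpoints of $J_k$. Say $g$ is the
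clockwise end and $g'$ the counterclockwise end; the other possibility is the
mirror image. Because $I'\subset J_k\subset I$, the vector $g$ is the clockwise
end of $I$, and $g'$ is the counterclockwise end of $I'$. So $g$ is $e$ rotated
through $\beta-\pi$, which means that $n$ is $e$ rotated through $+\beta$.
Also $n'$ is $e'$ rotated through $+\beta$. Hence part (c) applies.

All states have norm less than $0.99766$, and Lemma~\ref{lem:ledger} gives
\[
 L\ge\frac{2\rho}{0.99766}>\frac{0.9649}{0.99766}>0.967163.\qedhere
\]
\end{proof}

\section{The Bellman and Moser theorems}\label{sec:main}

\begin{theorem}[Bellman lower bound]\label{thm:main}
We have
\[
 E(T)\ge0.967163>D=\frac{82074390584}{84861020075}.
\]
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:common} and~\ref{prop:distinct}, every standard
admissible path is longer than $D_0=0.967163$. Apply
Proposition~\ref{prop:standard}.
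\end{proof}

\begin{corollary}[Triangular universal cover]
Every rectifiable planar arc of length one can be moved into $D^{-1}T$ by a
rotation and a translation. Consequently
\[
 M\le M_{\rm conv}\le\area(D^{-1}T)
 =\frac{11511821678274125}{44639604443512928}=0.257883595\ldots.
\]
\end{corollary}

\begin{proof}
Dilate the arc by $D$. Since $D<E(T)$, the result is not an escape path, so it
can be moved into $T$. Now scale back by $D^{-1}$, and use
$\area(T)=sc=150902/625565$.
\end{proof}

\end{document}
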